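\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Bergman Kernel as the Best Constant]{The Bergman Kernel as the Best Constant in $L^2$ Extension}
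\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the best constant in the Ohsawa-Takegoshi theorem, for extension from a point, on every domain $\Omega\subset\CC^n$ that is $C^4$-close to the ball. It is the reciprocal of the Bergman kernel: $K_\Omega(x;e^{-\varphi})\ge e^{\varphi(x)}K_\Omega(x)$ for all plurisubharmonic $\varphi$ and all $x\in\Omega$. Equality at one point characterizes pluriharmonic weights among real-valued ones, and flat bundles among Nakano semi-positive ones. On an arbitrary smoothly bounded strongly pseudoconvex domain, we show that $e^{-\varphi}K_\Omega(\cdot\,;e^{-\varphi})\ge K_\Omega-C$ with $C$ independent of $\varphi$. The constant $C$ cannot be omitted.
\end{abstract}

\keywords{Optimal $L^2$ extension, Bergman kernel, Pluriharmonicity, Flatness, Nakano positivity, Strongly pseudoconvex domain}

\subjclass[2020]{32A25, 32A36, 32D15, 32L15, 32T15, 32U05}

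\maketitle

\section{Introduction}

The extension theorem of Ohsawa-Takegoshi \cite{OT87} produces holomorphic sections from positive curvature, with a bound that does not depend on the metric. Its basic case is extension from a point. For a plurisubharmonic (psh) function $\varphi$ on a pseudoconvex domain $\Omega\subset\CC^n$, let
$$ K_\Omega(x;e^{-\varphi}):=\sup\Big\{|f(x)|^2: f\in\OO(\Omega),\ \int_\Omega|f|^2e^{-\varphi}d\lambda\le1\Big\} $$
be the weighted Bergman kernel, and let $K_\Omega(x):=K_\Omega(x;1)$. The best constant in the extension theorem for the pair $(\Omega,x)$ is $1/S_\Omega(x)$, where
\begin{equation}
S_\Omega(x):=\inf\big\{e^{-\varphi(x)}K_\Omega(x;e^{-\varphi}):\varphi\text{ psh on }\Omega,\ \varphi(x)>-\infty\big\}.
\end{equation}
The choice $\varphi=0$ shows that $S_\Omega\le K_\Omega$.

The optimal $L^2$ extension theorem of B{\l}ocki \cite{Blocki13} and Guan-Zhou \cite{GZ15} (see \cite{BL16,Chen} for other proofs) gives $S_\Omega(0)=K_\Omega(0)=1/\mathrm{Vol}(\Omega)$ when $\Omega$ is bounded and balanced. Thus, at the center of a balanced domain, no psh weight is worse than the trivial one. This identity is the reference point of the converse $L^2$ theory. Deng-Ning-Wang \cite{DNW21} and Deng-Ning-Wang-Zhou \cite{DNWZ} deduced positivity from the corresponding estimate on holomorphic cylinders. Inayama \cite{Inayama} and Liu-Xu \cite{LiuXu} showed that equality on all cylinders characterizes pluriharmonicity and flatness, and Liu-Xu gave a characterization of harmonic functions by equality on a single disc. Recently Xu \cite{Xu} extended the latter to the ball, and Wang-Xu \cite{WangXu} treated families of balanced domains.

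It is natural to ask for $S_\Omega(x)$ when there is no circular symmetry. For $n=1$ the answer is contained in Guan-Zhou's solution of the Suita conjecture and of its extended form \cite{GZ15}: $\pi S_\Omega$ is the square of the logarithmic capacity, and $S_\Omega(x)=K_\Omega(x)$ only for the disc, up to a polar set. For $n\ge2$, the methods based on the pluricomplex Green function \cite{GZ15,BL16,BZ15} give the lower bound $1/\mathrm{Vol}(I_\Omega(x))$, where $I_\Omega(x)$ is the Azukawa indicatrix. Z.-G. Wang \cite{Wang} proved that on a bounded convex domain this bound equals $K_\Omega(x)$ only if $(\Omega,x)$ is biholomorphic to the balanced domain $(I_\Omega(x),0)$. One might therefore expect that $S_\Omega=K_\Omega$ is a rigid condition in every dimension.

Our first result shows that, on the contrary, it holds on an open set of domains. We call $\Omega\subset\CC^n$ an \emph{$\eps$-ball} if $\Omega=\{z\in\BB_2:\rho(z)>0\}$ for a real function $\rho\in C^\infty(\overline{\BB}_2)$ with
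$$ \|\rho-(1-|z|^2)\|_{C^4(\overline{\BB}_2)}\le\eps. $$
Here $\BB_r$ is the ball of radius $r$ about the origin.

\begin{theorem}\label{Main1}
For every $n\ge2$ there is an $\eps_n>0$ such that $S_\Omega\equiv K_\Omega$ on every $\eps_n$-ball $\Omega\subset\CC^n$. In other words,
\begin{equation}\label{Eq:Main}
K_\Omega(x;e^{-\varphi})\ge e^{\varphi(x)}K_\Omega(x)
\end{equation}
for every psh function $\varphi$ on $\Omega$ and every $x\in\Omega$. If $\varphi(x)>-\infty$, then equality holds at $x$ if and only if $\varphi=\log|f|^2$ for some $f\in\OO(\Omega)$. In particular, a real-valued psh function is pluriharmonic if and only if equality holds at one point.
\end{theorem}

A generic $\eps$-ball has no automorphism other than the identity \cite{BSW78}. By Wang's theorem, the Green function bound on such a domain is strictly weaker than \eqref{Eq:Main} at every point. When $\Omega$ is the ball, the statement on equality is due to Xu \cite{Xu}.

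The same holds for vector bundles, and $\eps_n$ does not depend on the rank.

\begin{theorem}\label{Main2}
Let $(E,h)$ be a holomorphic vector bundle with a smooth Nakano semi-positive Hermitian metric over an $\eps_n$-ball $\Omega$. For every $x\in\Omega$ and $v\in E_x$,
\begin{equation}\label{Eq:MainVB}
\inf\Big\{\int_\Omega|f|_h^2\,d\lambda: f\in\Gamma(\Omega,E),\ f(x)=v\Big\}\le\frac{|v|_h^2}{K_\Omega(x)}.
\end{equation}
Equality holds if and only if $v$ extends to a parallel section. In particular, $(E,h)$ is flat if and only if equality holds for all vectors of one fiber.
\end{theorem}

For domains that are not close to the ball, we determine $S_\Omega$ up to a bounded term.

\begin{theorem}\label{Main3}
Let $\Omega\subset\CC^n$, $n\ge2$, be a pseudoconvex domain whose boundary is smooth and strongly pseudoconvex near a point $p$. Then there is a constant $C$ such that
\begin{equation}\label{Eq:Main3}
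K_\Omega(x)-C\le S_\Omega(x)\le K_\Omega(x)
\end{equation}
for all $x\in\Omega$ near $p$. If $\Omega$ is smoothly bounded and strongly pseudoconvex, then \eqref{Eq:Main3} holds on all of $\Omega$.
\end{theorem}

On a smoothly bounded strongly pseudoconvex domain, $S_\Omega$ therefore has the whole singular part of Fefferman's expansion \cite{Fef74}, from the pole of order $n+1$ down to the logarithmic term. The error term is optimal: $K_\Omega-S_\Omega$ need not tend to zero at $p$, and \eqref{Eq:Main} fails on some strongly pseudoconvex complete Reinhardt domains (Remark \ref{Rmk:Example}). We do not know a description of all domains with $S_\Omega\equiv K_\Omega$, and we do not compute $\eps_n$.

The proof of Theorem \ref{Main1} does not use the pluricomplex Green function. Consider the Berezin measure $\nu=|K_\Omega(\cdot,x)|^2d\lambda/K_\Omega(x)$. We need a section $F$ with $F(x)=v$ and $\int|F|_h^2d\nu\le|v|_h^2$. We construct a Nakano positive metric $T$ on the cotangent bundle, with a pole at $x$, such that $\partial_j\dbar_kT^{j\bar k}$ is close to $\nu-\delta_x$. We then choose $F$ so that $D'F$ is almost orthogonal to the holomorphic $1$-forms, and apply H\"ormander's estimate to $D'F$. The difference $\DD\ge0$ between the two sides of this estimate appears as a gain. The main point is that every error caused by the perturbation of the ball is $O(\eps\DD)$, rather than $O(\eps)$. The errors are therefore absorbed, and the resulting inequality is exact.

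Several ingredients come from earlier work. Applying H\"ormander's estimate to the covariant derivative of a holomorphic section is the idea behind Berndtsson's curvature theorem \cite{Ber09}. The function $\Lambda$ of Section \ref{Sec:Metric} is suggested by the weighted integral formulas of \cite{BA82}. The $\partial\dbar$-equation is treated by the method of Lelong and Skoda \cite{Skoda}. The regularity of $F$ is obtained by the device of Berndtsson-Charpentier \cite{BC00}.

Section \ref{Sec:Pre} collects the $L^2$ estimates and the elementary geometry of $\eps$-balls. Section \ref{Sec:Metric} constructs $T$, and Section \ref{Sec:ddbar} proves an estimate for $\partial\dbar$. Theorems \ref{Main1} and \ref{Main2} are proved in Section \ref{Sec:Ball}, and Theorem \ref{Main3} in Section \ref{Sec:SPC}. The appendix contains a uniform estimate for the Bergman kernel of an $\eps$-ball.

\section{Preliminaries}\label{Sec:Pre}

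We assume $n\ge2$, denote the Lebesgue measure by $d\lambda$, and sum over repeated indices. Unless stated otherwise, the positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $n$. The number $\eps$ is always small in terms of $n$.

For a Hermitian holomorphic vector bundle with Chern connection $D'+\dbar$, put $\Theta_{j\bar k}=[D'_j,\dbar_k]$ and $\Theta(\alpha)=\ip{\Theta_{j\bar k}\alpha_j,\alpha_k}$. Nakano semi-positivity means $\Theta(\alpha)\ge0$. Given a K\"ahler form $\omega=ig_{j\bar k}dz_j\wedge d\bar z_k$, we write $\Theta\ge c\,\omega$ if $\Theta(\alpha)\ge c\,g_{j\bar k}\ip{\alpha_j,\alpha_k}$. If $\Theta$ is Nakano positive and $f=f_kd\bar z_k$, put $|f|_\Theta^2=\sup_{\alpha\ne0}|\ip{f_k,\alpha_k}|^2/\Theta(\alpha)$.

\begin{theorem}[see \cite{Hor65,Dem82}]\label{Thm:HD}
Let $X\subset\CC^n$ be a pseudoconvex domain, possibly with one point removed, and let $V$ be a Nakano positive bundle on $X$. If a smooth section $U\in L^2(X,V)$ is orthogonal to all holomorphic $L^2$ sections, then $\int_X|U|^2d\lambda\le\int_X|\dbar U|_\Theta^2\,d\lambda$.
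\end{theorem}

\begin{theorem}[\cite{Hor65,DF83}; see \cite{Blocki14} for this form]\label{Thm:DF}
Let $\varphi,\psi$ be psh on a pseudoconvex domain, and let $f$ be a smooth $\dbar$-closed $(0,1)$-form with $i\bar f\wedge f\le H\,\ddbar\psi$ for a locally bounded function $H\ge0$.

$(1)$ The equation $\dbar v=f$ has a solution with $\int|v|^2e^{-\varphi-\psi}d\lambda\le\int He^{-\varphi-\psi}d\lambda$.

$(2)$ If $\psi$ is smooth and $i\partial\psi\wedge\dbar\psi\le\ddbar\psi$, it has a solution with $\int|v|^2e^{-\varphi}d\lambda\le4\int He^{-\varphi}d\lambda$.
\end{theorem}

We will use the formula $K_\Omega(x;e^{-\varphi})=\max_f\{2\RE f(x)-\int|f|^2e^{-\varphi}d\lambda\}$ and the following comparison.

\begin{lemma}\label{Lemma:Compare}
Let $k$ be the reproducing kernel at $x$ for the weight $e^{-\varphi}$. Let $1\le m\le2$ and $I=\int(m-1)|k|^2e^{-\varphi}d\lambda$. Then
$$ K_\Omega(x;e^{-\varphi})-I\le K_\Omega(x;me^{-\varphi})\le K_\Omega(x;e^{-\varphi})-\tfrac12I. $$
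\end{lemma}

\begin{proof}
For the first inequality, take $f=k$ in the formula above. For the second, the Cauchy-Schwarz inequality gives $K_\Omega(x;me^{-\varphi})\le\int m^{-1}|k|^2e^{-\varphi}d\lambda$.
\end{proof}

From now until the end of Section \ref{Sec:Ball}, $\Omega=\{\rho>0\}$ is an $\eps$-ball. It is convex, since $\rho$ is strongly concave. For $a\in\Omega$, put
\begin{gather*}
\ell(a,z)=\rho(a)+\rho_j(a)(z_j-a_j),\qquad \ell_a(z)=\ell(a,z)/\rho(a),\\
\rho_a(z)=2\RE\ell(a,z)-\rho(a)-|z-a|^2,
\end{gather*}
where $\rho_j=\partial\rho/\partial z_j$. The difference $\rho-\rho_a$ is the remainder in the first order Taylor expansion of $\rho-(1-|z|^2)$ at $a$. Hence $|\rho-\rho_a|\le C\eps|z-a|^2$, and
\begin{equation}\label{Eq:Rel}
2\RE\ell(a,z)\ge\rho(a)+\rho(z)+\tfrac12|z-a|^2.
\end{equation}
Choose a linear map $L_a$ with $|L_av|^2=|v|^2/\rho(a)+|\rho_j(a)v_j|^2/\rho(a)^2$, and define the projective map $\Phi_a(z)=L_a(z-a)/\ell_a(z)$. A direct computation gives
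\begin{equation}\label{Eq:Phi}
1-|\Phi_a|^2=\frac{\rho_a}{\rho(a)|\ell_a|^2},\qquad
|\det\Phi_a'|^2=\frac{\rho(a)+|\rho_j(a)\rho_{\bar j}(a)|}{\rho(a)^{n+1}|\ell_a|^{2n+2}}.
\end{equation}
The last numerator is a constant equal to $1+O(\eps)$.

\begin{lemma}\label{Lemma:Chart}
For every $a\in\Omega$, the following hold.

$(1)$ $1-\rho/(\rho(a)|\ell_a|^2)=(1+O(\eps))|\Phi_a|^2$, and $\BB_{9/10}\subset\Phi_a(\Omega)\subset\BB_2$.

$(2)$ On $\BB_{9/10}$, the derivatives of $\Phi_a^{-1}$ of order $k\ge1$ are at most $C_k\rho(a)^{1/2}$, and $(\rho/\rho_a)\circ\Phi_a^{-1}-1$ is $O(\eps)$ in $C^4$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{Eq:Phi} and $|z-a|^2\le\rho(a)|\ell_a|^2|\Phi_a|^2$. We have $\Phi_a^{-1}(\zeta)=a+L_a^{-1}\zeta/(1-\beta_a(\zeta))$, where $\beta_a$ is a linear form of norm less than $1$, and $\|L_a^{-1}\|\le\rho(a)^{1/2}$. This bounds the derivatives, and shows that $(\rho-\rho_a)\circ\Phi_a^{-1}$ is $O(\eps\rho(a))$ in $C^4$. Finally, $\rho_a\circ\Phi_a^{-1}=\rho(a)(1-|\zeta|^2)/|1-\beta_a(\zeta)|^2$.
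\end{proof}

We use the maps $\zeta=\Phi_a$ as charts. In each of them, $\ddbar(-\log\rho)$ is $O(\eps)$-close in $C^2$ to the hyperbolic metric $\omega_\BB=\ddbar(-\log(1-|\zeta|^2))$. The transition maps are bounded holomorphic maps and almost isometries. So, over $\BB_{4/5}$, they and their inverses have bounded derivatives of every order.

For a function or a tensor $f$, let $[f]_k$ be the supremum over $a\in\Omega$ of the derivatives of order at most $k$ of its components in the chart $\Phi_a$, evaluated at $\zeta=0$. This controls the $C^k(\BB_{4/5})$ norm in every chart. We write $f=O_k(\eps)$ if $[f]_k\le C\eps$. For functions, $[f]_k\le C_k\|f\|_{C^k(\overline\Omega)}$, and $[f]_k\le C_k\sup|f|$ if $f$ is holomorphic. By \eqref{Eq:Rel}, $\log\ell_a$ has bounded imaginary part, so $[d\log\ell_a]_k\le C_k$.

The next result is proved in the appendix.

\begin{proposition}\label{Prop:Kernel}
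Let $m\in C^\infty(\overline\Omega)$ be real, with $\|m-1\|_{C^2}\le\eps$. Let $k$ be the reproducing kernel at $x\in\Omega$ for the weight $m$. Then, uniformly in $x,z\in\Omega$,
$$ k(z)\,\ell(x,z)^{n+1}=\frac{n!}{\pi^n}\big(1+O(\eps)\big). $$
\end{proposition}

\section{A Nakano Positive Metric on the Cotangent Bundle}\label{Sec:Metric}

In this section we fix $x\in\Omega$ and construct the metric $T$. All constants are independent of $x$.

Put $U_0=\{|\Phi_x|\le1/2\}$. Let $\chi$ be a fixed smooth function of $|\Phi_x|$, with values in $[0,1]$, equal to $1$ on $U_0$ and to $0$ where $|\Phi_x|\ge3/5$. Define
\begin{gather*}
\Psi=-\log\big(\chi\rho_x+(1-\chi)\rho\big)+\log\big(\rho(x)|\ell_x|^2\big),\qquad t=1-e^{-\Psi},\\
\omega=\ddbar\Psi=ig_{j\bar k}dz_j\wedge d\bar z_k,\qquad \Delta=g^{j\bar k}\partial_j\dbar_k,\qquad dV=\tfrac{(n-1)!}{\pi^n}\det(g_{j\bar k})\,d\lambda.
\end{gather*}
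The function $\Psi$ is an exhaustion. By Lemma \ref{Lemma:Chart}, $\omega$ is $O(\eps)$-close to $\omega_\BB$ in $C^2$ in every chart, and $[d\Psi]_3\le C$. Moreover $t=(1+O(\eps))|\Phi_x|^2$, so $t\ge1/5$ outside $U_0$. On $U_0$ we have exactly $t=|\Phi_x|^2$ and $\omega=\Phi_x^*\omega_\BB$. By \eqref{Eq:Phi},
\begin{equation}\label{Eq:mu}
\mu:=ne^{-(n+1)\Psi}dV=\big(1+O_2(\eps)\big)\frac{n!}{\pi^n}\frac{\rho(x)^{n+1}}{|\ell(x,z)|^{2n+2}}\,d\lambda\asymp\Phi_x^*d\lambda.
\end{equation}

The holomorphic vector field $\xi=\ell_x(z)(z_j-x_j)\partial_j$ is the Euler field $\zeta_j\partial/\partial\zeta_j$ of the chart $\Phi_x$. Put $\Lambda=1+\xi\Psi$. Since $\xi$ is holomorphic,
\begin{equation}\label{Eq:Potential}
\dbar_k\Lambda=\xi^jg_{j\bar k},\qquad\text{that is,}\qquad g^{j\bar k}\partial_j\overline\Lambda=\overline{\xi^k}.
\end{equation}
The function $\Lambda$ is not real in general, but it is almost real.

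\begin{lemma}\label{Lemma:Lambda}
We have $\Lambda=(1+\gamma)e^\Psi$ and $|\partial\Psi|_\omega^2=t+\gamma_1$, where $\gamma=O_3(\eps)$, $\gamma_1=O_2(\eps)$, and $\gamma=\gamma_1=0$ on $U_0$.
\end{lemma}

\begin{proof}
Where $|\Phi_x|\le3/5$, the function $\Psi+\log(1-|\zeta|^2)$ is $O(\eps)$ in $C^4$ and vanishes on $U_0$. This proves the claim on $\gamma$ there. Elsewhere $\chi=0$, and we compute
$$ \Lambda=\frac{\ell_x(z)\,\ell(z,x)}{\rho(z)},\qquad \gamma=\frac{\ell(z,x)-\overline{\ell(x,z)}}{\overline{\ell(x,z)}}. $$
The numerator of $\gamma$ is $e(z)+e_j(z)(x_j-z_j)$, where $e=\rho-\rho_x$. Its derivatives of order $k\le3$ are $O(\eps|z-x|^{\max(2-k,0)})$. By Lemma \ref{Lemma:Chart}(2), its derivatives of order at most $3$ at the center of the chart $\Phi_a$ are $O(\eps(|a-x|^2+\rho(a)))$. This is $O(\eps|\ell(x,a)|)$ by \eqref{Eq:Rel}, so $\gamma=O_3(\eps)$.

By \eqref{Eq:Potential}, $\Lambda-1=\xi\Psi=g^{j\bar k}\Psi_j\dbar_k\Lambda$. Dividing by $e^\Psi$ gives
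$$ t+\gamma=(1+\gamma)|\partial\Psi|^2_\omega+g^{j\bar k}\Psi_j\dbar_k\gamma, $$
and the claim on $\gamma_1$ follows.
\end{proof}

For $0<t\le1$, define
$$ G(t)=\int_t^1\frac{(1-s^n)(1-s)^{n-1}}{s^n}\,ds. $$
Then $G(1-y)=y^{n+1}G_1(y)$, where $G_1$ is holomorphic in the unit disc and positive on $[0,1)$. Also $G(t)\sim t^{1-n}/(n-1)$ as $t\to0$, and
\begin{equation}\label{Eq:ODE}
t(1-t)^2G''+(1-t)(n-t)G'=n(1-t)^{n+1}.
\end{equation}

\begin{lemma}\label{Lemma:ODE}
Let $q=-(1-t)G'/G$ and $r=q+t(1-t)q'$. Then $q\ge n+c$ and $r\ge n+c$ on $(0,1]$.
\end{lemma}

\begin{proof}
Both functions are smooth on $(0,1]$ and equal $n+1$ at $t=1$. Put $s=tq$ and $B=n/\sum_{j=1}^nt^{-j}$. The function $B$ is positive and increasing, and $B=O(t^2)$. Equation \eqref{Eq:ODE} is equivalent to
\begin{equation}\label{Eq:r}
r=q(s-n+1-B).
\end{equation}
Let $\mathsf D=t(1-t)\frac{d}{dt}$. Then $\mathsf Dq=r-q$ and $\mathsf Ds=t(r-s)$. Differentiating \eqref{Eq:r}, we get
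$$ \mathsf Dr=r(r-n-B)-(r-s)^2-q\,\mathsf DB. $$
So $r'<0$ at every point of $(0,1)$ where $r=n$. As $r(1)=n+1$, it follows that $r>n$ everywhere.

As $t\to0$, we have $-G'=t^{-n}(1-(n-1)t+O(t^2))$. If $n\ge3$, this gives $s=n-1+\frac{n-1}{n-2}t+o(t)$, and $r\to n+\frac1{n-2}$ by \eqref{Eq:r}. If $n=2$, it gives $s=1+t\log\frac1t+O(t)$, and $r\to+\infty$. Hence $r\ge n+c$. Finally, $(tq/(1-t))'=r/(1-t)^2$, and integration from $0$ gives $q\ge n+c$.
\end{proof}

Let $\theta=G(t)$, a smooth positive function on $\Omega\setminus\{x\}$. Write $\mu=\phi\,\theta\,dV$, so that $\phi=n(1-t)^{n+1}/G(t)$. As functions of $t$, the quantities $\phi$, $\phi'$ and $t\phi''$ are bounded. Hence $[\phi]_2\le C$ on $\Omega\setminus\{x\}$. For a smooth Hermitian tensor $A=(A^{j\bar k})$ with $[A]_2\le c_0$, where $c_0=c_0(n)$ is small, define a metric $T_A$ on the bundle of $(1,0)$-forms over $\Omega\setminus\{x\}$ by
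$$ T_A^{j\bar k}\,d\lambda=(g^{j\bar k}+\phi A^{j\bar k})\,\theta\,dV. $$
We put $T=T_0$.

\begin{proposition}\label{Prop:T}
$(1)$ If $c_0$ is small enough, the curvature of $T_A$ satisfies $\Theta\ge c\,\omega$.

$(2)$ There is a measure $\nu_0=(1+O_2(\eps))\mu$ such that
\begin{equation}\label{Eq:Green}
\int_\Omega\theta\,\Delta u\,dV=\int_\Omega u\,d\nu_0-u(x)
\end{equation}
for every $u\in C^\infty(\Omega)\cap L^1(\mu)$ with $\Delta u\in L^1(\theta\,dV)$.
\end{proposition}

\begin{proof}
(1) We have $-\ddbar\log\theta=q\,\omega+(1-t)q'\,i\partial\Psi\wedge\dbar\Psi$. The eigenvalues of this form are $q$ and $r+(1-t)q'\gamma_1$. Since $\gamma_1$ vanishes for $t<1/5$, they are at least $n+c-C\eps$.

For $\omega_\BB$ we have $-\ddbar\log\det g=-(n+1)\omega_\BB$ and $g^{j\bar k}=(1-|\zeta|^2)(\delta_{jk}-\zeta_j\bar\zeta_k)$. So the curvature of the cotangent bundle at the origin is
$$ \Theta(\alpha)=\sum\nolimits_{j,k}|\alpha_{jk}|^2+\Big|\sum\nolimits_j\alpha_{jj}\Big|^2, $$
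and it is at least $\omega_\BB$. For $\omega$ and $g^{j\bar k}+\phi A^{j\bar k}$, these two curvatures change by $O(\eps+c_0)$. Adding the three contributions, we get $\Theta\ge\big((n+c)-(n+1)+1-C\eps-Cc_0\big)\omega$.

(2) Away from $x$,
$$ \Delta\theta=(1-t)^2|\partial\Psi|_\omega^2\,G''+(1-t)(n-|\partial\Psi|_\omega^2)\,G'. $$
By \eqref{Eq:ODE} and Lemma \ref{Lemma:Lambda}, $\nu_0:=\Delta\theta\,dV$ equals $(1+O_2(\eps))\mu$, and it equals $\mu$ on $U_0\setminus\{x\}$. Near $x$ we have $\theta\sim|\zeta|^{2-2n}/(n-1)$, with the corresponding asymptotics for the gradient. Our normalization of $dV$ then gives $\Delta\theta\,dV=\nu_0-\delta_x$ as distributions. To obtain \eqref{Eq:Green}, multiply $\theta$ by cut-off functions $\chi_1(\Psi-R)$ and let $R\to\infty$. The error is $O(\int_{\{\Psi>R\}}|u|\,d\mu)$.
\end{proof}

Finally, put $\Gamma(y)=y^{-n-1}G_1(1/y)$ for $|y|>1$. Then $\theta=\Gamma(e^\Psi)$ and $-\Gamma'(y)=y^{-n-2}\sum_{j=1}^n(1-1/y)^{-j}$. By Lemma \ref{Lemma:Lambda},
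\begin{equation}\label{Eq:beta}
\Gamma(\overline\Lambda)=(1+\beta)\theta,\qquad \beta=O_1(\eps),
\end{equation}
and the complex measure $\tau:=-\Gamma'(\overline\Lambda)\,dV$ satisfies
\begin{equation}\label{Eq:tau}
\tau=(1+O(\eps))\tau_0,\qquad \tau_0:=-\Gamma'(e^\Psi)\,dV>0.
\end{equation}
Near $x$, the density of $\tau$ has the order of $|z-x|^{-2n}$. Near $\partial\Omega$, it is $\rho$ times a function that is smooth and nonzero up to the boundary.

\section{An Estimate for the $\partial\dbar$-Operator}\label{Sec:ddbar}

We keep the notation of Section \ref{Sec:Metric}. In this section we show that a function with small $\partial\dbar$ is close to a pluriharmonic function, both in a weak sense.

\begin{proposition}\label{Prop:ddbar}
Let $u\in C^\infty(\Omega)\cap L^1(\mu)$ be real. Suppose that
$$ \Big|\int A^{j\bar k}u_{j\bar k}\,d\mu\Big|\le\DD\,[A]_2 $$
for all smooth Hermitian tensors $A$ with compact support. Let $b$ be a smooth real function with $[b]_2<\infty$, such that $\int bp\,d\mu=0$ for every pluriharmonic $p\in L^1(\mu)$. Then $|\int bu\,d\mu|\le C\DD\,[b]_2$.
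\end{proposition}

\begin{proof}
\textit{Step 1: local approximation.}

Let $\{a_i\}$ be a maximal $c$-separated set for $\omega$, and put $B_i^k=\{|\Phi_{a_i}|<k/10\}$. The sets $B_i^1$ cover $\Omega$, and the sets $B_i^6$ form a locally finite family with bounded overlap. Take a partition of unity $\chi_i\in C_c^\infty(B_i^2)$ with $[\chi_i]_2\le C$. Put $\mu_i=\mu(B_i^1)$. In the chart $\Phi_{a_i}$, the density of $\mu/\mu_i$ and its reciprocal are bounded in $C^2(B_i^6)$.

Working in this chart, let $\sigma_i$ be the supremum of $|\int A^{j\bar k}u_{j\bar k}\,d\lambda|$ over all Hermitian $A\in C_c^\infty(B_i^6)$ with $\|A\|_{C^2}\le1$. Applying the hypothesis to finite sums of such tensors, we get
\begin{equation}\label{Eq:sigma}
\sum\nolimits_i\sigma_i\mu_i\le C\DD.
\end{equation}

Let $\kappa$ be a fixed radial mollifier supported in $\BB_{1/10}$. The closed form $\ddbar(u*\kappa)$ is $O(\sigma_i)$ in $C^2(B_i^5)$. By the local $\partial\dbar$-lemma, there is a pluriharmonic function $p_i$ with $|u*\kappa-p_i|\le C\sigma_i$ on $B_i^4$. Moreover, $\delta_0-\kappa$ is the Euclidean Laplacian of an integrable function supported in $\BB_{1/10}$. Consequently,
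\begin{equation}\label{Eq:local}
\Big|\int f\,(u-p_i)\,d\lambda\Big|\le C\sigma_i\|f\|_{C^2},\qquad f\in C_c^\infty(B_i^4).
\end{equation}
By \eqref{Eq:local} and the mean value property, $p_i-p_j$ and its derivatives up to order $2$ are $O(\sigma_i+\sigma_j)$ on $B_i^2\cap B_j^2$. Hence $u_1:=\sum_i\chi_ip_i$ belongs to $L^1(\mu)$ and satisfies
\begin{equation}\label{Eq:u1}
\Big|\int b\,(u-u_1)\,d\mu\Big|\le C\DD\,[b]_2,\qquad |\ddbar u_1|_\omega\le C\sum\nolimits_i\sigma_i\mathbf 1_{B_i^2}.
\end{equation}

\textit{Step 2: a majorant whose logarithm is psh.}

Put $M_i=|\ell_x/(\ell_x(a_i)\ell_{a_i})|^{2n+2}$. Then $M_i\asymp1$ on $B_i^2$. By \eqref{Eq:Phi} and \eqref{Eq:mu}, $M_i\mu\asymp\mu_i\,\Phi_{a_i}^*d\lambda$ on $\Omega$, so $\int M_i\,d\mu\le C\mu_i$. Let $M=\sum_i\sigma_iM_i$, which we may assume to be nonzero. Each $M_i$ is the modulus of a holomorphic function without zeros. Therefore $M$ is continuous, $\log M$ is psh, and
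$$ |\ddbar u_1|_\omega\le CM,\qquad \int M\,d\mu\le C\DD. $$

\textit{Step 3: solving $d$ and $\dbar$.}

We use the global coordinates $\zeta=\Phi_x$, in which $\Omega\subset\BB_2$ and $\mu\asymp d\lambda$. By Lemma \ref{Lemma:Lambda}, $(\xi+\bar\xi)t=2(t+\RE\gamma)\ge t$. So for $0<s\le1$ the dilation $\varpi_s(\zeta)=s\zeta$ maps $\Omega$ into itself, and $t(s\zeta)\le s\,t(\zeta)$. The holomorphic sectional curvature of $\omega$ is at most $-c$. The Ahlfors-Schwarz lemma, applied to discs in the charts, gives $\varpi_s^*\omega\le C\omega$.

By Poincar\'e's formula, the $(0,1)$-form
$$ f=\int_0^1\varpi_s^*\big(\xi\lrcorner\,\ddbar u_1\big)\frac{ds}{s} $$
satisfies $\dbar f=0$ and $\partial f+\dbar\bar f=\ddbar u_1$. Since $|\xi|_\omega=|\dbar\Lambda|_\omega\le C|\zeta|e^\Psi$, we have
$$ |f|_\omega\le C\widetilde M,\qquad\text{where }\ \widetilde M(\zeta):=\int_0^1(e^\Psi M)(s\zeta)\,ds. $$
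The function $\log\widetilde M$ is psh. If $\zeta/s\in\Omega$, then $s>t(\zeta)=1-e^{-\Psi(\zeta)}$ and $s>|\zeta|/2$. Thus
$$ \int\widetilde M\,d\lambda\le\int e^\Psi M\Big(\int_{\max(t,|\zeta|/2)}^1s^{-2n}ds\Big)d\lambda\le C\int|\zeta|^{1-2n}M\,d\lambda\le C\DD. $$
In the last inequality we used the sub-mean value property of $M$ near $0$.

Apply Theorem \ref{Thm:DF}(2) with $\psi=\Psi/2$ and $\varphi=\log\widetilde M$. We obtain a solution of $\dbar v=f$ with $\int|v|^2\widetilde M^{-1}d\lambda\le C\int\widetilde M\,d\lambda$. By the Cauchy-Schwarz inequality, $\int|v|\,d\mu\le C\DD$. The function $u_1-2\IM v$ is pluriharmonic and belongs to $L^1(\mu)$. Hence $|\int bu_1\,d\mu|=2|\int b\IM v\,d\mu|\le C\DD\,[b]_2$. Together with \eqref{Eq:u1}, this proves the proposition.
\end{proof}

\section{The Best Constant on Domains Close to the Ball}\label{Sec:Ball}

In this section we prove Theorems \ref{Main1} and \ref{Main2}. For use in Section \ref{Sec:SPC}, we allow an additional weight $m\in C^\infty(\overline\Omega)$ with $\|m-1\|_{C^2}\le\eps$. Let $k$ be the reproducing kernel at $x$ for the weight $m$, and put
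$$ \nu=\frac{|k|^2m}{k(x)}\,d\lambda. $$
By Proposition \ref{Prop:Kernel} and \eqref{Eq:mu}, $k$ has no zeros and $\nu=(1+O_2(\eps))\mu$. The reproducing property gives $\int p\,d\nu=p(x)$ for all $p$ that are pluriharmonic near $\overline\Omega$. By dilation, this holds for all pluriharmonic $p\in L^1(\mu)$. By \eqref{Eq:Green}, the same is true of $\nu_0$. Therefore
\begin{equation}\label{Eq:b}
\nu-\nu_0=b\mu,\qquad b=O_2(\eps),\qquad \int bp\,d\mu=0\ \text{ for all pluriharmonic }p\in L^1(\mu).
\end{equation}

Given a Hermitian bundle $(E,h)$, we write $\ip{\cdot,\cdot}_A$ and $\|\cdot\|_A$ for the inner product and the norm of $E$-valued $(1,0)$-forms in $L^2(T_A\otimes h)$. We omit the subscript when $A=0$. In $\|\dbar Y\|$, the $(0,1)$-index is measured by $\omega$.

\begin{proposition}\label{Prop:Core}
Let $h$ be a smooth Nakano semi-positive metric on a trivial bundle $E$ over a neighborhood of $\overline\Omega$, and let $v\in E_x$. There are a holomorphic section $F$ on $\Omega$ with $F(x)=v$ and a number $\DD\ge0$ such that
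\begin{equation}\label{Eq:Gain}
\int_\Omega|F|_h^2\,d\nu\le|v|_h^2-\tfrac14\DD
\end{equation}
and, for every smooth $E$-valued $(1,0)$-form $Y$ on $\Omega\setminus\{x\}$ with $\|Y\|+\|\dbar Y\|<\infty$,
\begin{equation}\label{Eq:Weak}
|\ip{D'F,Y}|\le C\sqrt\DD\,\big(\|Y\|+\|\dbar Y\|\big).
\end{equation}
\end{proposition}

\begin{proof}
The first three steps are qualitative, and the constants in them may depend on all the data.

\textit{Step 1: choice of $F$.}

Let $\mathcal A$ be the Hilbert space of holomorphic sections in $L^2(\tau_0)$. It consists of the holomorphic sections $f\in L^2(\rho\,d\lambda)$ with $f(x)=0$. By \eqref{Eq:tau}, the form $\int\ip{f_1,f_2}_h\,\tau$ is bounded and coercive on $\mathcal A$. Regard $v$ as a constant section. The functional $f\mapsto\int\ip{v,f}_h\,\tau$ is bounded on $\mathcal A$, by Cauchy's estimates near $x$. The Lax-Milgram theorem gives an $F\in v+\mathcal A$ with
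\begin{equation}\label{Eq:Orth}
\int_\Omega\ip{F,f}_h\,\tau=0,\qquad f\in\mathcal A.
\end{equation}

\textit{Step 2: $F\in L^2(d\lambda)$.}

Let $\kappa$ be a smooth function equal to $0$ near $x$ and to $1$ near $\partial\Omega$. Write $\kappa\tau=a\rho\,d\lambda$. Then $a\in C^\infty(\overline\Omega)$ has no zeros near $\partial\Omega$. For a holomorphic section $f\in L^2(\rho\,d\lambda)$, \eqref{Eq:Orth} gives
$$ \int\ip{F,f}_h\,\kappa\tau=\int\ip{F,f(x)}_h\,\kappa\tau-\int\ip{F,f-f(x)}_h\,(1-\kappa)\tau. $$
The right side is bounded by a multiple of the supremum of $|f|$ on a compact set. By the Hahn-Banach theorem and the mean value property, it equals $\int\ip{F_0,f}_h\,\rho\,d\lambda$ for some smooth section $F_0$ with compact support.

Thus, for $\eta>0$, the section $U=(aF-F_0)/(\rho+\eta)$ is orthogonal to the holomorphic sections for the metric $\rho(\rho+\eta)h$. Since $\rho$ is strongly concave, the curvature of this metric is at least $2i\partial\rho\wedge\dbar\rho/(\rho+\eta)^2$, and also at least $\ddbar|z|^2/(2\rho)$. We have
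$$ \dbar U=-U\frac{\dbar\rho}{\rho+\eta}+\frac{F\dbar a-\dbar F_0}{\rho+\eta}. $$
Let $N_\eta^2=\int|aF-F_0|_h^2\,\rho(\rho+\eta)^{-1}d\lambda$ be the squared norm of $U$. Theorem \ref{Thm:HD} gives
$$ N_\eta\le\frac{N_\eta}{\sqrt2}+C\Big(\int(|F|_h^2+1)\rho\,d\lambda\Big)^{1/2}, $$
with $C$ independent of $\eta$. Letting $\eta\to0$, we find that $F\in L^2(d\lambda)$.

Put $w=D'F$. Near $\partial\Omega$, the measures $\theta\,dV$ and $d\lambda$ are comparable. Cauchy's estimates in the charts therefore give $\|w\|<\infty$. Also, \eqref{Eq:Orth} now extends to all holomorphic $f\in L^2(\rho^2d\lambda)$ with $f(x)=0$. Indeed, $f(x+s(z-x))\to f$ in $L^2(\rho^2d\lambda)$ and locally uniformly as $s\nearrow1$.

\textit{Step 3: almost orthogonality of $w$.}

Let $\mathcal H$ be the space of holomorphic $E$-valued $1$-forms $H=H_kdz_k$ on $\Omega\setminus\{x\}$ with $\|H\|<\infty$. They extend across $x$. As $|H|_\omega\ge c\rho|H|$, the section $\xi^kH_k$ lies in $L^2(\rho^2d\lambda)$, and it vanishes at $x$. We have $\ip{w_j,H_k}_h=\partial_j\ip{F,H_k}_h$, and the K\"ahler condition gives $\partial_j(g^{j\bar k}\det g)=0$. By \eqref{Eq:beta}, integration by parts and \eqref{Eq:Potential},
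\begin{equation}\label{Eq:Almost}
\ip{(1+\beta)w,H}=\int\Gamma(\overline\Lambda)\,g^{j\bar k}\partial_j\ip{F,H_k}_h\,dV=\int\ip{F,\xi^kH_k}_h\,\tau=0.
\end{equation}
There is no boundary term at $x$, since $\theta=O(|z-x|^{2-2n})$. There is none at $\partial\Omega$ either: use the cut-off functions $\chi_1(\Psi-R)$ and the integrability of $|F||H|_\omega\,\theta\,dV$.

\textit{Step 4: H\"ormander's estimate for $w$.}

From now on, the constants depend only on $n$. Let $\Theta$ be the curvature of $h$, and put $u=|F|_h^2$. Then
$$ \dbar_kw_j=-\Theta_{j\bar k}F,\qquad u_{j\bar k}=\ip{w_j,w_k}_h-\ip{\Theta_{j\bar k}F,F}_h. $$
For $[A]_2\le c_0$, let $P_A$ be the orthogonal projection onto $\mathcal H$ for $\ip{\cdot,\cdot}_A$. Put $P_A^\perp=1-P_A$ and
$$ \mathcal C_A=\int T_A^{j\bar k}\ip{\Theta_{j\bar k}F,F}_h\,d\lambda<\infty. $$
The curvature form of $T_A\otimes h$ is a sum $\Theta_1+\Theta_2$, where $\Theta_1\ge0$ comes from $h$, and $\Theta_2\ge c\,\omega$ by Proposition \ref{Prop:T}. At each point, the Cauchy-Schwarz inequality for $\Theta_1$ gives
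$$ |\ip{\dbar_kw,\alpha_k}|^2\le T_A^{j\bar k}\ip{\Theta_{j\bar k}F,F}_h\;\Theta_1(\alpha), $$
while $|\ip{\dbar_kY,\alpha_k}|^2\le c^{-1}|\dbar Y|^2\,\Theta_2(\alpha)$. Theorem \ref{Thm:HD} therefore yields
\begin{equation}\label{Eq:Hor}
\|P_A^\perp(w+Y)\|_A^2\le\mathcal C_A+C\|\dbar Y\|^2.
\end{equation}
Take $A=0$, and define
$$ \DD=\mathcal C_0-\|P^\perp w\|^2. $$
The case $Y=0$ of \eqref{Eq:Hor} shows that $\DD\ge0$. Replacing $Y$ by $sY$, we get $2\RE\ip{P^\perp w,sY}\le\DD+C|s|^2\|\dbar Y\|^2$ for all $s\in\CC$. Hence
\begin{equation}\label{Eq:Pperp}
|\ip{P^\perp w,Y}|\le C\sqrt\DD\,\|\dbar Y\|.
\end{equation}
Now take $H=Pw$ in \eqref{Eq:Almost}. Since $\beta=O_1(\eps)$, \eqref{Eq:Pperp} gives
$$ \|H\|^2=-\ip{\beta H,H}-\ip{P^\perp w,\bar\beta H}\le C\eps\|H\|^2+C\eps\sqrt\DD\,\|H\|. $$
So $\|Pw\|^2\le C\eps^2\DD$. Together with \eqref{Eq:Pperp}, this proves \eqref{Eq:Weak}. Moreover, $\int\theta\Delta u\,dV=\|w\|^2-\mathcal C_0=\|Pw\|^2-\DD$. By \eqref{Eq:Green},
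\begin{equation}\label{Eq:nu0}
-\DD\le\int\theta\,\Delta u\,dV=\int u\,d\nu_0-|v|_h^2\le-\tfrac12\DD.
\end{equation}

\textit{Step 5: passing from $\nu_0$ to $\nu$.}

Let $[A]_2\le c_0$. We have $\ip{w,H}_A=\ip{w,QH}$ for an endomorphism $Q$ of the cotangent bundle with $[Q]_1\le C$. By \eqref{Eq:Weak}, $|\ip{w,H}_A|\le C\sqrt\DD\,\|H\|_A$ for all $H\in\mathcal H$. Thus $\|P_Aw\|_A^2\le C\DD$. By \eqref{Eq:Hor} with $Y=0$,
$$ \int\theta\,\Delta u\,dV+\int A^{j\bar k}u_{j\bar k}\,d\mu=\|w\|_A^2-\mathcal C_A\le\|P_Aw\|_A^2\le C\DD. $$
Applying this to $\pm A$ and using \eqref{Eq:nu0}, we get $|\int A^{j\bar k}u_{j\bar k}\,d\mu|\le C\DD\,[A]_2$. Proposition \ref{Prop:ddbar} and \eqref{Eq:b} now give
$$ \Big|\int u\,d\nu-\int u\,d\nu_0\Big|\le C\eps\DD. $$
For small $\eps$, this and \eqref{Eq:nu0} prove \eqref{Eq:Gain}.
\end{proof}

We fix $\eps_n\in(0,1)$ so small that all the preceding statements hold for $\eps=\eps_n$. The next theorem contains Theorem \ref{Main1}.

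\begin{theorem}\label{Thm:Weighted}
Let $\Omega$ be an $\eps_n$-ball, and let $m\in C^\infty(\overline\Omega)$ be real with $\|m-1\|_{C^2}\le\eps_n$. If $\varphi$ is psh on $\Omega$ and $\varphi(x)>-\infty$, then
$$ K_\Omega(x;me^{-\varphi})\ge e^{\varphi(x)}K_\Omega(x;m), $$
with equality if and only if $\varphi=\log|f|^2$ for some $f\in\OO(\Omega)$.
\end{theorem}

\begin{proof}
The map $F\mapsto Fk/k(x)$ is a bijection of $\OO(\Omega)$ that preserves the value at $x$. So the inequality says that
\begin{equation}\label{Eq:Equiv}
\inf\Big\{\int|F|^2e^{-\varphi}d\nu:F\in\OO(\Omega),\ F(x)=1\Big\}\le e^{-\varphi(x)}.
\end{equation}
By dilation about $x$ and convolution, we find smooth psh functions $\varphi_j$ near $\overline\Omega$ with the following properties: they are locally uniformly bounded above on $\Omega$, $\varphi_j(x)\ge\varphi(x)$, and $\varphi_j\to\varphi$ almost everywhere. Let $F_j$ and $\DD_j$ be given by Proposition \ref{Prop:Core} for $h=e^{-\varphi_j}$ and $v=1$. Put $u_j=|F_j|^2e^{-\varphi_j}$. Then
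$$ \int u_j\,d\nu\le e^{-\varphi(x)}-\tfrac14\DD_j. $$
After passing to a subsequence, $F_j$ converges locally uniformly to some $F$ with $F(x)=1$. By Fatou's lemma, $u=|F|^2e^{-\varphi}$ satisfies $\int u\,d\nu\le e^{-\varphi(x)}$. This proves \eqref{Eq:Equiv}.

Suppose that equality holds. Then $\int u\,d\nu=e^{-\varphi(x)}$, so $\DD_j\to0$ and $\int u_j\,d\nu\to\int u\,d\nu$. It follows that $u_j\to u$ in $L^1(\nu)$. Let $\eta$ be a smooth $(1,0)$-form with compact support in $\Omega\setminus\{x\}$. Applying \eqref{Eq:Weak} with $Y=F_j\eta$, we get
$$ \Big|\int\ip{\partial u_j,\eta}_\omega\,\theta\,dV\Big|\le C_\eta\sqrt{\DD_j}\,\Big(\int u_j\,d\nu\Big)^{1/2}\longrightarrow0. $$
So $u$ is almost everywhere equal to a positive constant. Hence $\varphi=\log|F|^2+\mathrm{const}$ almost everywhere, and therefore everywhere.

Conversely, if $\varphi=\log|f|^2$, then multiplication by $f$ is an isometry from the Bergman space with weight $m$ onto the one with weight $me^{-\varphi}$. This gives equality.
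\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take $m=1$. Since $\Omega$ is convex, $E$ is holomorphically trivial. Apply Proposition \ref{Prop:Core} to the metrics $h_j(z)=h(x+s_j(z-x))$, where $s_j\nearrow1$. As above, the sections $F_j$ subconverge to a section $F$ with $F(x)=v$ and $\int|F|_h^2\,d\nu\le|v|_h^2$. The section $Fk/k(x)$ gives \eqref{Eq:MainVB}. If equality holds, then $\DD_j\to0$. Since $h_j\to h$ in $C^\infty$ on compact sets, \eqref{Eq:Weak} shows that $D'F=0$.

Conversely, let $F$ be parallel with $F(x)=v\ne0$, and let $f$ be a holomorphic section with $f(x)=v$. Then $\ip{f,F}_h$ is holomorphic and $|F|_h\equiv|v|_h$. Hence
$$ \int|f|_h^2\,d\lambda\ge\frac1{|v|_h^2}\int|\ip{f,F}_h|^2d\lambda\ge\frac{|v|_h^2}{K_\Omega(x)}. $$
The last assertion holds because $\Omega$ is simply connected.
\end{proof}

\begin{corollary}
Let $\Omega$ be an $\eps_n$-ball, let $x\in\Omega$, and let $\nu$ be the Berezin measure at $x$.

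$(1)$ If $0<p\le2$ and $\varphi$ is psh with $\varphi(x)>-\infty$, there is an $f\in\OO(\Omega)$ with $f(x)=1$ and $\int|f|^pe^{-\varphi}d\lambda\le e^{-\varphi(x)}/K_\Omega(x)$.

$(2)$ $u(x)\le\int u\,d\nu$ for every bounded psh function $u$.

$(3)$ Let $X\to\Omega$ be a proper holomorphic submersion with $X$ K\"ahler, and let $L$ be a smooth semi-positive Hermitian line bundle on $X$. Every $f\in H^0(X_x,K_{X_x}\otimes L)$ extends to some $F\in H^0(X,K_{X/\Omega}\otimes L)$ with $\int_\Omega\|F\|_{X_z}^2d\lambda(z)\le\|f\|^2_{X_x}/K_\Omega(x)$.
\end{corollary}

\begin{proof}
(1) Let $F$ be the function constructed in the proof of \eqref{Eq:Equiv} for the weight $2\varphi/p$. Put $f=F\,(k/k(x))^{2/p}$, and apply H\"older's inequality to the probability measure $\nu$.

(2) For $s>0$, we have $e^{su(x)}K_\Omega(x)\le K_\Omega(x;e^{-su})\le\int|k|^2e^{su}d\lambda$. Differentiate at $s=0$.

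(3) By Berndtsson \cite[Theorem 1.2]{Ber09}, the spaces $H^0(X_z,K_{X_z}\otimes L)$ with their $L^2$ norms form a Nakano semi-positive vector bundle. Apply Theorem \ref{Main2} to it.
\end{proof}

\section{The Best Constant on Strongly Pseudoconvex Domains}\label{Sec:SPC}

In this section we deduce Theorem \ref{Main3} from Theorem \ref{Thm:Weighted}. Near $p$, the domain $\Omega$ contains a biholomorphic copy $\Omega'$ of an $\eps_n$-ball that shares a piece of its boundary. We will show that the loss in passing from $\Omega'$ to $\Omega$ is at most the loss caused by a small weight $m$ on $\Omega'$, uniformly in $\varphi$.

\begin{proof}[Proof of Theorem \ref{Main3}]
\textit{Step 1: the subdomain $\Omega'$.}

Using the Levi polynomial, choose holomorphic coordinates $y=(y_1,y')$ on a neighborhood $U$ of $p$, centered at $p$, in which $\Omega$ is given by
$$ \varrho(y):=\RE y_1-Q(y)+O(|y|^3)>0. $$
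Here $Q$ is a positive definite Hermitian form with $Q(0,y')=|y'|^2$. After shrinking $U$, we have $\RE y_1\ge c'|y|^2$ on $\Omega\cap U$ for some $c'>0$. For $s>0$, introduce coordinates $z$ by
$$ y_1=s^2\,\frac{1-z_1}{1+z_1},\qquad y'=\frac{s\,z'}{1+z_1}. $$
The point $p$ becomes $(1,0,\ldots,0)$, and $|z_1|<1$ on $\Omega\cap U$. As $s\to0$,
$$ e_s(z):=s^{-2}|1+z_1|^2\varrho-(1-|z|^2)\longrightarrow0 $$
in $C^4$ on compact subsets of $\{z_1\ne-1\}$.

Let $R$ be a large number, to be chosen in Step 4 in terms of $n$ only. Put $r=1/(1+8R^2)$. Let $0\le\chi_r\le1$ be a smooth function equal to $1$ for $|1+z_1|\ge r$ and to $0$ for $|1+z_1|\le r/2$. Choose first $\kappa>0$ and then $s>0$ so small that
$$ \rho:=1-|z|^2+\chi_re_s-\kappa(1-\chi_r) $$
defines an $\eps_n$-ball $\Omega'$. Its closure lies in $Z=\overline\BB_2\cap\{|1+z_1|\ge\frac12\min(r,\kappa)\}$. For small $s$, the set $Z$ corresponds to a subset of $U$, and $|e_s|\le\kappa$ on $Z$. Hence $\Omega'\subset\Omega$, and the two domains agree in $\BB_2\cap\{|1+z_1|>r\}$.

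We regard functions as coefficients of $n$-forms, so that $L^2$ norms do not depend on the coordinates. All kernels are evaluated in the coordinates $z$. Returning to the original coordinates multiplies them by a common factor that is bounded near $p$.

Let $x\in\Omega'$ be close to $p$, and let $\varphi$ be psh on $\Omega$ with $\varphi(x)>-\infty$. Let $k$ be the reproducing kernel at $x$ for $(\Omega',e^{-\varphi})$, and put
$$ J=\int_{\Omega'\cap\{|1+z_1|\le2/R^2\}}|k|^2e^{-\varphi}d\lambda. $$

\textit{Step 2: $K_\Omega(x;e^{-\varphi})\ge K_{\Omega'}(x;e^{-\varphi})-C_1J$ with an absolute constant $C_1$.}

For a small $c''>0$, put $\sigma=\min(\RE\sqrt{y_1},c'')$ on $\Omega\cap U$, and $\sigma=c''$ on $\Omega\setminus U$. Then $-\sigma$ is psh on $\Omega$. Let $\chi=\chi_0(\sigma/(sR))$, where $0\le\chi_0\le1$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We may assume $2sR<c''$.

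Note that $1+y_1/s^2=2/(1+z_1)$. On the support of $\chi$ in $\Omega$, we have $|y_1|\le8s^2R^2$ and $|y'|^2\le8s^2R^2/c'$. So this support lies in a compact subset of $\{|1+z_1|>r\}$ that is independent of $s$. For small $s$, it is therefore contained in $\Omega'$. At the points of $\Omega'$ where $\chi\ne1$, we have $|y_1|>s^2R^2$, and hence $|1+z_1|\le2/R^2$.

Let $v$ solve $\dbar v=k\,\dbar\chi$ on $\Omega$. By Theorem \ref{Thm:DF}(1) with the bounded psh function $\psi=e^{-\sigma/(sR)}$, we can arrange that $\int_\Omega|v|^2e^{-\varphi}d\lambda\le C_0J$, where $C_0$ is absolute. The function $f=\chi k-v$ is holomorphic on $\Omega$, and $f(x)=\int_{\Omega'}f\bar ke^{-\varphi}d\lambda$. Extending $k$ by zero, we get
\begin{align*}
K_\Omega(x;e^{-\varphi})&\ge2\RE f(x)-\int_\Omega|f|^2e^{-\varphi}d\lambda=K_{\Omega'}(x;e^{-\varphi})-\int_\Omega|f-k|^2e^{-\varphi}d\lambda\\
&\ge K_{\Omega'}(x;e^{-\varphi})-(1+\sqrt{C_0})^2J.
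\end{align*}

\textit{Step 3: an estimate for $J$.}

Put $W=|x_1-z_1|^{4n+4}$ and $I=\int_{\Omega'}W|k|^2e^{-\varphi}d\lambda$. Consider the bounded holomorphic function
$$ q(z)=(x_1-z_1)^{4n+4}\log\frac2{1+z_1} $$
on $\Omega'$. The logarithm has positive real part, and its imaginary part is at most $\pi/2$ in modulus. There is a $c_1=c_1(n)>0$ with the following property: if $|x_1-1|\le c_1$ and $|1+z_1|\le c_1$, then $W\ge1$ and $|\arg(x_1-z_1)^{4n+4}|\le\pi/3$. At such points,
$$ \RE q\ge W\Big(\frac12\log\frac2{|1+z_1|}-\frac\pi2\Big). $$
Where $|1+z_1|>c_1$, we have $|q|\le CW$. Assume $2/R^2\le c_1$. Then, for some $C_2=C_2(n)$, the function $\RE q+C_2W$ is non-negative on $\Omega'$, and it is at least $\log R$ where $|1+z_1|\le2/R^2$. The reproducing property gives $\int_{\Omega'}q|k|^2e^{-\varphi}d\lambda=q(x)k(x)=0$. Consequently,
$$ J\le\frac{C_2}{\log R}\,I. $$

\textit{Step 4: conclusion.}

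Choose $c_2=c_2(n)>0$ such that $m=1+c_2W$ satisfies $\|m-1\|_{C^2(\overline\BB_2)}\le\eps_n$. Choose $R$ such that $2/R^2\le c_1$ and $C_1C_2/\log R\le c_2/2$. By Steps 2 and 3, Lemma \ref{Lemma:Compare} and Theorem \ref{Thm:Weighted},
$$ K_\Omega(x;e^{-\varphi})\ge K_{\Omega'}(x;e^{-\varphi})-\frac{c_2}2I\ge K_{\Omega'}(x;me^{-\varphi})\ge e^{\varphi(x)}K_{\Omega'}(x;m). $$
Let $k_0$ be the unweighted reproducing kernel of $\Omega'$ at $x$. By Proposition \ref{Prop:Kernel} and \eqref{Eq:Rel}, $W|k_0|^2\le C$. Lemma \ref{Lemma:Compare} then gives
$$ K_{\Omega'}(x;m)\ge K_{\Omega'}(x)-C\ge K_\Omega(x)-C. $$
This proves \eqref{Eq:Main3} near $p$. The global statement follows by compactness of $\partial\Omega$, since $K_\Omega$ is bounded on compact subsets of $\Omega$ and $S_\Omega\ge0$.
\end{proof}

\begin{remark}\label{Rmk:Example}
The constant in \eqref{Eq:Main3} cannot be replaced by $o(1)$. The domain
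$$ \Omega_0=\{z\in\CC^2:|z_1|^2+|z_1||z_2|^2<1\} $$
is pseudoconvex, and it is strongly pseudoconvex near $(1,0)$. Let $\varphi=\log|z_1|$ and $x=(a,0)$ with $0<a<1$. The squared norm of $z_1^j$ is $\pi^2/((j+\frac12)(j+\frac32))$ for the trivial weight, and $\pi^2/(j(j+1))$ for the weight $e^{-\varphi}$. Therefore
$$ K_{\Omega_0}(x)-e^{-\varphi(x)}K_{\Omega_0}(x;e^{-\varphi})=\frac1{4\pi^2}\sum_{j=1}^\infty j(j+2)(-a)^{j-1}=\frac{3+a}{4\pi^2(1+a)^3}. $$
This tends to $1/(8\pi^2)$ as $a\to1$.

The domains $\Omega_\eta=\{|z_1|^2+(|z_1|^2+\eta^2)^{1/2}|z_2|^2<1\}$ are smoothly bounded, strongly pseudoconvex and complete Reinhardt. They increase to $\Omega_0$ as $\eta\searrow0$, so their Bergman kernels converge. Hence \eqref{Eq:Main} fails on $\Omega_\eta$ for small $\eta$.
\end{remark}

\section{Appendix: The Bergman Kernel of an $\eps$-Ball}

In this appendix we prove Proposition \ref{Prop:Kernel}. Results of this type for smooth perturbations are due to Greene-Krantz \cite{GK82}. As we need the precise uniform statement, we give a proof by the method of Kerzman-Stein \cite{KS78} and Ligocka \cite{Lig84}.

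Put $d(a,z)=|\ell(a,z)|$. By \eqref{Eq:Rel} and the identities
\begin{gather*}
\ell(a,z)=\overline{\ell(z,a)}+O(\eps|z-a|^2),\\
\ell(a,z)=\ell(a,b)+\ell(b,z)-\rho(b)+O(|a-b||z-b|),
\end{gather*}
we have $d(a,z)\asymp d(z,a)$ and $d(a,z)\le C(d(a,b)+d(b,z))$. The set $\{z\in\Omega:d(a,z)<r\}$ has volume at most $Cr^{n+1}$. Indeed, it lies in a ball of radius $2\sqrt r$ and in the complex slab $\{|\ell(a,\cdot)|<r\}$. If it is non-empty and $r$ is small, then $a$ is near $\partial\Omega$, so the slab has width $O(r)$.

\begin{proof}[Proof of Proposition \ref{Prop:Kernel}]
Let $q_j(b,z)=\rho_j(b)+\frac12\rho_{jl}(b)(z_l-b_l)$, and let
$$ \mathcal L(b,z)=\rho(b)+q_j(b,z)(z_j-b_j)=\ell(b,z)+O(\eps|z-b|^2) $$
be the Levi polynomial. Put $\eta=-q_j\,db_j/\mathcal L$. The Cauchy-Fantappi\`e formula and Stokes' theorem give $f(z)=(2\pi i)^{-n}\int_\Omega f\,(\dbar_b\eta)^n$ for $f\in\OO(\overline\Omega)$. By density, the same holds for all holomorphic $f\in L^2$. We write this formula as
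$$ f(z)=\int_\Omega\mathcal B(z,b)f(b)m(b)\,d\lambda(b),\qquad \mathcal B(z,b)=\frac{\alpha(z,b)}{\mathcal L(b,z)^{n+1}}. $$
The function $m(b)\alpha(z,b)$ is a polynomial in $z-b$ and in the derivatives of $\rho$ at $b$ of order at most $3$. It equals $n!/\pi^n$ for $\rho=1-|z|^2$. Hence $\|\alpha-n!/\pi^n\|_{C^1}\le C\eps$. On the diagonal, $\alpha$ is real, being a real multiple of $\rho^{n+1}\det((-\log\rho)_{j\bar l})/m$.

The expression $\mathcal L(b,z)-\overline{\mathcal L(z,b)}$ is linear in $\rho$, and it vanishes when $\rho$ is a real polynomial of degree at most $2$. So it is $O(\eps|z-b|^3)$, and its gradient is $O(\eps|z-b|^2)$. Since $|z-b|^2\le4d(z,b)$, the kernel $N(z,b)=\mathcal B(z,b)-\overline{\mathcal B(b,z)}$ satisfies
\begin{equation}\label{Eq:N}
|N(z,b)|\le C\eps\,d(z,b)^{-n-1/2},\qquad |\nabla_bN(z,b)|\le C\eps\,d(z,b)^{-n-3/2}.
\end{equation}
The function $\mathcal B(\cdot,z)$ is holomorphic and bounded. Using both reproducing formulas, we obtain
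\begin{equation}\label{Eq:KS}
k(z)=\overline{\mathcal B(x,z)}+\int_\Omega N(z,b)k(b)m(b)\,d\lambda(b).
\end{equation}
By \eqref{Eq:N} and Schur's test, the integral operator here has norm $O(\eps)$ on both $L^2$ and $L^\infty$. So $k$ is bounded, and $M:=\sup_z|k(z)|\,d(x,z)^{n+1}$ is finite.

Put $r=d(x,z)$. As $\int km\,d\lambda=1$, the integral in \eqref{Eq:KS} equals
$$ N(z,x)+\int_\Omega\big(N(z,b)-N(z,x)\big)k(b)m(b)\,d\lambda(b). $$
The first term is $O(\eps r^{-n-1/2})$. If $d(x,b)\le cr$ with $c$ small, then $d(z,\cdot)\asymp r$ on the segment $[x,b]$. This part of the integral is therefore at most
$$ C\eps Mr^{-n-3/2}\int_{\{d(x,b)\le cr\}}d(x,b)^{-n-1/2}d\lambda(b)\le C\eps Mr^{-n-1}. $$
The remaining part is at most
$$ CMr^{-n-1}\int_\Omega|N(z,b)|\,d\lambda(b)+C\eps Mr^{-n-1/2}\log\frac Cr\le C\eps Mr^{-n-1}. $$
Thus $|k(z)-\overline{\mathcal B(x,z)}|\le C\eps(1+M)\,d(x,z)^{-n-1}$. Since
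$$ \overline{\mathcal B(x,z)}\,\ell(x,z)^{n+1}=\frac{n!}{\pi^n}\big(1+O(\eps)\big), $$
we get first $M\le C$, and then the proposition.
\end{proof}

\end{document}
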